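\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\DE}{\mathrm E}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\kU}{\mathscr U}
\newcommand{\ust}{u^{\mathrm{stat}}_\e}
\newcommand{\cvlaw}{\stackrel{(d)}{\longrightarrow}}

\title{A short proof of the Edwards--Wilkinson limits for SHE and KPZ
equation in the full $L^2$-region in dimension $d\ge3$}
\author{Claude}
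\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cosco, Nakajima and Nakashima proved that the mollified stochastic heat
equation (SHE) and KPZ equation in dimension $d\ge3$ have Edwards--Wilkinson
fluctuations in the whole $L^2$-region, jointly in time, for general initial
conditions and for the stationary solutions. We give a short proof of these
theorems, and of their laws of large numbers in weak disorder. The main step is
to apply the Clark--Ocone formula to the height function in the time direction
of the equation. The conditional expectation in that formula averages out the
random denominator produced by the logarithm, and dominated convergence then
shows that the KPZ and SHE fluctuations are close in $L^2$. No local limit
theorem for polymers is used, and there is no It\^o correction to control.
\end{abstract}

\section{Introduction}

The theorems are stated in Section~\ref{sec:results}.

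\subsection{The mollified equations and the polymer}

Let $d\ge3$, $\beta>0$, and let $\xi$ be a white noise on $\R\times\R^d$, with
law $\IP$ and expectation $\IE$. Fix a symmetric $\phi\in C_c^\infty(\R^d)$ with
$\int\phi=1$; it need not be nonnegative. Put $V=\phi\star\phi$,
$\phi_\e=\e^{-d}\phi(\cdot/\e)$ and $\xi_\e(t,\cdot)=\phi_\e\star\xi(t,\cdot)$.
We study the It\^o equation
\begin{equation}\label{eq:SHE}
\partial_tu_\e=\tfrac12\Delta u_\e+\beta\e^{\frac{d-2}2}u_\e\,\xi_\e,
\qquad u_\e(0,\cdot)=u_0,
\end{equation}
and, for positive $u_0$, the function $h_\e=\log u_\e$, which solves the
mollified KPZ equation
\[
\partial_th_\e=\tfrac12\Delta h_\e+\tfrac12|\nabla h_\e|^2
-\tfrac12\beta^2V(0)\e^{-2}+\beta\e^{\frac{d-2}2}\xi_\e .
\]

Both are described by a directed polymer. Let $B$ be a Brownian motion, with
expectation $\DE_x$ when $B_0=x$, and set
\[
\Phi_T=\exp\Big(\beta\int_0^T\!\!\int\phi(y-B_s)\,\xi(\mathrm ds,\mathrm dy)
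-\frac{\beta^2V(0)T}2\Big),\qquad
\sZ_T(x)=\DE_x[\Phi_T],\qquad \sZ_T=\sZ_T(0).
\]
Write $\Phi^{t,x}_T$ for the weight $\Phi_T$ computed in the white noise
$(s,y)\mapsto\e^{\frac{d+2}2}\xi(t-\e^2s,x+\e y)$. The Feynman--Kac formula
\cite{BC95,MSZ16} reads
\begin{equation}\label{eq:FK}
u_\e(t,x)=\DE_0\big[\Phi^{t,x}_{t/\e^2}\,u_0(x+\e B_{t/\e^2})\big].
\end{equation}

\subsection{Weak disorder and the \texorpdfstring{$L^2$}{L2}-region}

The positive martingale $\sZ_T(x)$ has an almost sure limit $\sZ_\infty(x)$.
\emph{Weak disorder} means that $(\sZ_T)_{T\ge0}$ is uniformly integrable; see
\cite{CY06,MSZ16} for the equivalence with $\sZ_\infty>0$. In this regime we set
\begin{equation}\label{eq:Zl}
Z^\ell_\e(t,x)=\DE_0[\Phi^{t,x}_\ell],\qquad
\ust(t,x)=\lim_{\ell\to\infty}Z^\ell_\e(t,x).
\end{equation}
The variable $Z^\ell_\e(t,x)$ has the law of $\sZ_\ell$ and depends only on the
noise at times in $[t-\e^2\ell,t]$. The field $\ust$ is the stationary solution
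of the SHE, and $\ust(t,\cdot)$ has the law of $\sZ_\infty(\cdot/\e)$.

The \emph{$L^2$-region} is $\beta<\beta_{L^2}$, where
$\beta_{L^2}=\sup\{\beta:\sup_T\IE\sZ_T^2<\infty\}$. Weak disorder holds there,
and the effective noise strength $\gamma=\gamma(\beta)$ is defined by
\begin{equation}\label{eq:gamma}
\gamma^2=\beta^2\int V(z)\,\IE[\sZ_\infty(0)\sZ_\infty(z)]\dd z
=\beta^2\,\IE\big[(\phi\star\sZ_\infty)(0)^2\big].
\end{equation}

\subsection{Presentation of the proof}

For small $\beta$, Edwards--Wilkinson (EW) fluctuations were obtained in
\cite{GRZ18} for the SHE and in \cite{MU18,DGRZ20} for the KPZ equation. Cosco,
Nakajima and Nakashima \cite{CNN} reached $\beta_{L^2}$, with general initial
conditions and joint convergence in time. They also extended the law of large
numbers of \cite{MSZ16} to weak disorder. We reprove all these limit theorems.

The hardest of them concerns the KPZ equation. In \cite{CNN}, It\^o's formula is
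applied to the log-partition function. The martingale part is simplified with a
quantitative local limit theorem for polymers, and the It\^o correction is shown
to be negligible by separate arguments on three ranges of time.

Our route is the following. Let $G_\e$ be the Green function of \eqref{eq:SHE},
$\rho$ the heat kernel, $\bar u=\IE u_\e$, and $(\cF_s)$ the filtration of $\xi$.
The Clark--Ocone formula writes $h_\e(t,x)-\IE h_\e(t,x)$ as the same stochastic
integral as $u_\e(t,x)-\bar u(t,x)$, except that
\[
\rho_{t-s}(x-y)\qquad\text{is replaced by}\qquad
\IE\Big[\frac{G_\e(t,x;s,y)}{u_\e(t,x)}\,\Big|\,\cF_s\Big].
\]
Now $u_\e(t,x)\approx\bar u(t,x)Z^\ell_\e(t,x)$ for a large fixed $\ell$. The ratio
$G_\e/Z^\ell_\e$ is independent of $\cF_s$, and its mean is an average of heat
kernels started within a distance of order $\e$ from $x$. So the new kernel tends
to $\rho_{t-s}(x-y)/\bar u(t,x)$, which says that $h_\e$ fluctuates like
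$u_\e/\bar u$.

This is a limit at fixed $(t,x,s,y)$, and it needs no rate, because the It\^o
isometry has already absorbed the factor $\e^{1-d/2}$. Working in the filtration
of the equation has two further benefits. Joint convergence in time follows by
linearity, and the stationary solution is covered by the same argument.

\subsection{Additional comments}

The closest argument to ours is that of Dunlap, Gu, Ryzhik and Zeitouni
\cite{DGRZ20}, for small $\beta$. They use the Clark--Ocone formula and replace
the denominator by a short partition function, and we owe both ideas to them.
Their filtration is that of the polymer, which runs backwards from time $t$. The
short partition function is then measurable and stays in the integrand. This
gives the limiting variance, and they obtain Gaussianity from a second order
Poincar\'e inequality. The Clark--Ocone formula in the forward direction has been
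used for the KPZ equation on a torus \cite{DGK,GK}, and the formula is applied
to the SHE in \cite{GRZ18}.

For the discrete polymer, Lygkonis and Zygouras \cite{LZ22} covered the
$L^2$-region independently of \cite{CNN}, using chaos expansions as in
\cite{CSZ20} and a site-by-site martingale decomposition. Junk and Nakajima
\cite{JN} showed that the discrete KPZ and SHE fluctuations remain close in
probability beyond that region, relying on a local limit theorem. For small
$\beta$ this closeness was observed in \cite{DGRZ20}. Pointwise fluctuations
around the stationary solution are treated in \cite{Wang}.

Our auxiliary estimates are essentially known, and we include their proofs.
Lemma~\ref{lem:fact} is a form of the polymer central limit theorem \cite{CY06};
see also \cite{CCM20}. Its proof is in the spirit of Lacoin \cite{Lacoin}. The
point-to-point second moment bound appears in \cite{Vargas}, and hypercontractivity
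is used for polymers in \cite{CSZ20,LZ22}. The negative moments come from a
concentration argument of Talagrand, applied to polymers in \cite{CH02,CCM20}.
The quantitative local limit theorem of \cite{CNN} is not needed here and is not
reproved.

\section{Statement of the results}\label{sec:results}

Let $\rho_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and $P_tf=\rho_t\star f$. A
\emph{test function} is any bounded measurable function on $\R^d$ with compact
support. We treat two cases together.
\begin{itemize}
\item \emph{Regular case:} $t_0=0$, $u_0$ is bounded and measurable, $u_\e$ solves
\eqref{eq:SHE}, and $\bar u(t,\cdot)=P_tu_0$.
\item \emph{Stationary case:} $t_0=-\infty$, $u_\e=\ust$, and $\bar u\equiv1$.
\end{itemize}

\subsection{On the laws of large numbers}

\begin{theorem}[Regular and stationary cases]\label{th:LLN}
In weak disorder, for every $t>t_0$ and every test function $f$,
\[
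\int f(x)u_\e(t,x)\dd x\longrightarrow\int f(x)\bar u(t,x)\dd x
\qquad\text{in $L^1(\IP)$ as }\e\to0 .
\]
\end{theorem}

\begin{theorem}[Dirac initial condition]\label{th:Dirac}
In weak disorder, if $u_0=\delta_{x_0}$, then for every $t>0$ and every test
function $f$,
\[
\int f(x)u_\e(t,x)\dd x\cvlaw\sZ_\infty\,P_tf(x_0)\qquad\text{as }\e\to0 .
\]
\end{theorem}

\subsection{On the fluctuations of the SHE}

Define the Gaussian field
\begin{equation}\label{eq:U}
\kU(t,f)=\gamma\int_{t_0}^t\!\int P_{t-s}f(y)\,\bar u(s,y)\,
\xi(\mathrm ds,\mathrm dy).
\end{equation}
It solves the EW equation $\partial_t\kU=\frac12\Delta\kU+\gamma\bar u\,\xi$. In
the regular case it starts from $0$. In the stationary case it is the stationary
solution, and $\kU(t,\cdot)$ has the law of the Gaussian free field $\mathscr H$
with covariance $\gamma^2\int_0^\infty\rho_{2\sigma}(x-y)\dd\sigma$.

\begin{theorem}[Regular and stationary cases]\label{th:SHE}
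Let $\beta<\beta_{L^2}$. Jointly for finitely many times $t>t_0$ and test
functions $f$, as $\e\to0$,
\[
\e^{1-\frac d2}\int f(x)\big(u_\e(t,x)-\bar u(t,x)\big)\dd x\cvlaw\kU(t,f).
\]
\end{theorem}

\subsection{On the fluctuations of the KPZ equation}

\begin{theorem}[Regular and stationary cases]\label{th:KPZ}
Let $\beta<\beta_{L^2}$ and $h_\e=\log u_\e$. In the regular case, assume that
$\inf u_0>0$. For every $t>t_0$ and every test function $f$, as $\e\to0$,
\begin{equation}\label{eq:close}
\e^{1-\frac d2}\int f(x)\Big(h_\e(t,x)-\IE h_\e(t,x)
-\frac{u_\e(t,x)-\bar u(t,x)}{\bar u(t,x)}\Big)\dd x\longrightarrow0
\quad\text{in }L^2(\IP).
\end{equation}
Consequently, jointly for finitely many $t$ and $f$,
\begin{equation}\label{eq:KPZlim}
\e^{1-\frac d2}\int f(x)\big(h_\e(t,x)-\IE h_\e(t,x)\big)\dd x
\cvlaw\kU\big(t,f/\bar u(t,\cdot)\big).
\end{equation}
\end{theorem}

\begin{rem}
By the product rule, the limit $\mathscr V=\kU/\bar u$ solves
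\[
\partial_t\mathscr V=\tfrac12\Delta\mathscr V
+\nabla\log\bar u\cdot\nabla\mathscr V+\gamma\,\xi .
\]
The May 2020 version of \cite{CNN} identifies the limit as $\kU/\bar u$ too, but
omits $\gamma$ when displaying this equation. In the regular case one may add the
time $t=0$ to both theorems, since all the fields vanish there.
\end{rem}

The stationary case at one time, with $T=\e^{-2}$, gives the following.

\begin{cor}[Gaussian free field limits]
Let $\beta<\beta_{L^2}$. As $T\to\infty$, each of the fields
\[
T^{\frac{d-2}4}\big(\sZ_\infty(\sqrt T\,\cdot)-1\big)\qquad\text{and}\qquad
T^{\frac{d-2}4}\big(\log\sZ_\infty(\sqrt T\,\cdot)-\IE\log\sZ_\infty\big)
\]
converges in law to $\mathscr H$, jointly for finitely many test functions.
\end{cor}

\paragraph{Structure of the article.}
Section~\ref{sec:LLN} proves two short lemmas and deduces the laws of large
numbers. Section~\ref{sec:SHE} treats the SHE and Section~\ref{sec:KPZ} the KPZ
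equation. The moment bounds are proved in Appendix~\ref{app}.

\paragraph{Some notation.}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\IP)$, and $\cF_s$ is generated by the
noise up to time $s$.
\item Constants $C$ do not depend on $\e$, on time horizons or on space-time
points.
\item $\DE_0^{T,y}$ is the expectation for the Brownian bridge from $0$ to $y$ in
time $T$.
\item For $s<t$, the Green function of \eqref{eq:SHE} is
\[
G_\e(t,x;s,y)=\rho_{t-s}(x-y)\,\DE_0^{T,(y-x)/\e}\big[\Phi^{t,x}_T\big],
\qquad T=(t-s)/\e^2 .
\]
It has mean $\rho_{t-s}(x-y)$ and depends only on the noise at times in $[s,t]$.
The solution with $u_0=\delta_{x_0}$ is $G_\e(t,x;0,x_0)$.
\end{itemize}

\section{Proofs of the laws of large numbers}\label{sec:LLN}

\subsection{Factorization and averaging}

\begin{lemma}\label{lem:fact}
In weak disorder, in both the regular and the stationary case, for all $t>t_0$
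and $x\in\R^d$,
\begin{equation}\label{eq:fact}
\lim_{\ell\to\infty}\limsup_{\e\to0}
\big\|u_\e(t,x)-\bar u(t,x)Z^\ell_\e(t,x)\big\|_1=0 .
\end{equation}
In particular, $\|u_\e(t,x)-\bar u(t,x)\ust(t,x)\|_1\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
We have $\|\ust(t,x)-Z^\ell_\e(t,x)\|_1=\|\sZ_\infty-\sZ_\ell\|_1$, which tends
to $0$ as $\ell\to\infty$. This gives the stationary case, and shows that
\eqref{eq:fact} implies the last assertion. For the regular case we first prove
\begin{equation}\label{eq:unif}
\lim_{\ell\to\infty}\ \sup_{T\ge\ell}\ \sup_{|g|\le1}\
\big\|\DE_0[(\Phi_T-\Phi_\ell)\,g(B)]\big\|_1=0,
\end{equation}
where $g$ ranges over deterministic functionals of the path.

Let $\mu_s(\mathrm dy)=\DE_0[\Phi_s;B_s\in\mathrm dy]$. The bracket of the
continuous martingale $M_s=\DE_0[\Phi_sg(B)]$ satisfies\footnote{The second
inequality is an equality with $C=1$ if $\phi\ge0$. In general, $\hat V\ge0$ and
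$\hat V(0)=1$. Choose a Schwartz function $\psi\ge|V|$ with $\hat\psi$ supported
in $\{\hat V\ge\frac12\}$, for instance a large multiple of $|\chi|^2$, where
$\hat\chi\ge0$ is a bump function in a small ball around $0$. Then
$|\hat\psi|\le C\hat V$. By Plancherel,
$\iint\psi(y-y')\mu_s(\mathrm dy)\mu_s(\mathrm dy')\le
C\iint V(y-y')\mu_s(\mathrm dy)\mu_s(\mathrm dy')$, and the last integral is
$\beta^{-2}\,\mathrm d\langle\sZ\rangle_s/\mathrm ds$.}
\[
\mathrm d\langle M\rangle_s\le
\beta^2\iint|V(y-y')|\,\mu_s(\mathrm dy)\mu_s(\mathrm dy')\dd s
\le C\dd\langle\sZ\rangle_s .
\]
Stopping $M$ when its bracket has grown by $Cb$ since time $\ell$, we get for
$a,b>0$
\[
\IP(|M_T-M_\ell|>a)\le Cb/a^2
+\IP\big(\langle\sZ\rangle_\infty-\langle\sZ\rangle_\ell>b\big).
\]
The continuous martingale $\sZ$ converges, so $\langle\sZ\rangle_\infty<\infty$
almost surely. Hence $M_T-M_\ell\to0$ in probability as $\ell\to\infty$,
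uniformly in $T$ and $g$. The bound $|M_T-M_\ell|\le\sZ_T+\sZ_\ell$ and uniform
integrability give \eqref{eq:unif}.

By \eqref{eq:unif}, we may replace $\Phi^{t,x}_{t/\e^2}$ by $\Phi^{t,x}_\ell$ in
\eqref{eq:FK}. By the Markov property, the result is
$\DE_0[\Phi^{t,x}_\ell\,\bar u(t-\e^2\ell,x+\e B_\ell)]$. Its $L^1$ distance to
$\bar u(t,x)Z^\ell_\e(t,x)$ is at most
$\DE_0|\bar u(t-\e^2\ell,x+\e B_\ell)-\bar u(t,x)|$. This vanishes as $\e\to0$,
because $\bar u$ is bounded and is continuous at $(t,x)$.
\end{proof}

The second lemma is the mean ergodic theorem.

\begin{lemma}\label{lem:erg}
Let $Y$ be an integrable function of the noise, let $Y(x)$ be its translate by
$x$ in space, and let $k\in L^1(\R^d)$. Then
$\int k(x)Y(x/\e)\dd x\to\IE[Y]\int k$ in $L^1(\IP)$ as $\e\to0$.
\end{lemma}

\begin{proof}
Both sides are Lipschitz in $Y\in L^1(\IP)$, uniformly in $\e$. So we may assume
that $Y$ is bounded and depends on the noise in a bounded set. The variance of
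the left side is then at most a constant times
$\iint_{|x-x'|\le r\e}|k(x)k(x')|\dd x\dd x'$ for some $r$, and this tends to $0$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:LLN} and \ref{th:Dirac}}

For Theorem~\ref{th:LLN}, Lemma~\ref{lem:fact} and dominated convergence allow us
to replace $u_\e$ by $\bar u\,\ust$. Then apply Lemma~\ref{lem:erg} with
$Y=\sZ_\infty$ and $k=f\,\bar u(t,\cdot)$. \qed

\medskip
For Theorem~\ref{th:Dirac}, reverse time in both the bridge and the noise. This
shows that the fields $x\mapsto G_\e(t,x;0,x_0)$ and $x\mapsto G_\e(t,x_0;0,x)$
have the same law. So $\int f(x)u_\e(t,x)\dd x$ has the law of the value at
$(t,x_0)$ of the solution with initial condition $f$. By Lemma~\ref{lem:fact},
this value converges in law to $\sZ_\infty P_tf(x_0)$. \qed

\section{Proof of the Edwards--Wilkinson limit for the SHE}\label{sec:SHE}

\subsection{Preliminaries}

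From now on $\beta<\beta_{L^2}$. We use the following bounds, proved in
Appendix~\ref{app}.

\begin{proposition}\label{prop:mom}
There is $p>2$ such that $\sup_{T,y}\|\DE_0^{T,y}[\Phi_T]\|_p<\infty$. Moreover,
$\sup_T\|1/\sZ_T\|_q<\infty$ for every $q<\infty$.
\end{proposition}

Fix this $p$. Averaging over the endpoint gives $\sup_T\|\sZ_T\|_p<\infty$. Using
\eqref{eq:FK}, and Fatou's lemma in the stationary case, we obtain
\begin{equation}\label{eq:pos}
\|G_\e(t,x;s,y)\|_p\le C\rho_{t-s}(x-y),\qquad \|u_\e(t,x)\|_p\le C .
\end{equation}

For a predictable field $H$ on $(t_0,\infty)\times\R^d$, let
\[
I_\e(H)=\beta\int_{t_0}^\infty\!\!\int\big(\phi_\e\star H(s,\cdot)\big)(z)\,
\xi(\mathrm ds,\mathrm dz).
\]
By the It\^o isometry and Young's inequality,
\begin{equation}\label{eq:iso}
\|I_\e(H)\|_2^2\le C\iint\|H(s,y)\|_2^2\dd s\dd y .
\end{equation}
For a test function $f$, put $f^t(s,y)=\mathbf 1_{\{t_0<s<t\}}P_{t-s}f(y)$. Since
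$\int(P_rf)^2=O(1\wedge r^{-d/2})$ and $d\ge3$, the function $f^t$ is square
integrable in $(s,y)$, even when $t_0=-\infty$. The mild form of \eqref{eq:SHE} is
\begin{equation}\label{eq:mild}
\e^{1-\frac d2}\int f(x)\big(u_\e(t,x)-\bar u(t,x)\big)\dd x=I_\e(f^tu_\e).
\end{equation}
To get \eqref{eq:mild} in the stationary case, write it for the solution
\begin{equation}\label{eq:uM}
u^M_\e(t,x)=Z_\e^{(t+M)/\e^2}(t,x),
\end{equation}
which starts from $1$ at time $-M$. As $M\to\infty$, the martingale convergence
theorem gives $u^M_\e(t,x)\to\ust(t,x)$ in $L^p$. So \eqref{eq:mild} passes to
the limit, by \eqref{eq:iso} and dominated convergence.

\subsection{Proof of Theorem \ref{th:SHE}}

By \eqref{eq:mild}, any linear combination of the variables in the theorem equals
$I_\e(gu_\e)$, where $g$ is the same combination of the functions $f^t$. By
\eqref{eq:U}, the corresponding combination of the limits is a centered Gaussian
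with variance $\gamma^2\iint k^2$, where $k=g\bar u$. By the Cram\'er--Wold
theorem, it suffices to show that $I_\e(gu_\e)$ converges to this law.

Lemma~\ref{lem:fact} and \eqref{eq:pos} show that
$\|u_\e(s,y)-\bar u(s,y)\ust(s,y)\|_2$ is bounded and tends to $0$ for every
$(s,y)$. Hence $I_\e(gu_\e)-I_\e(k\ust)\to0$ in $L^2$, by \eqref{eq:iso}. Next let
\[
Y_\e(s,\cdot)=\phi_\e\star\ust(s,\cdot),\qquad
N_\e=\beta\iint k(s,z)Y_\e(s,z)\,\xi(\mathrm ds,\mathrm dz).
\]
By the It\^o isometry, Minkowski's inequality and the continuity of translations
in $L^2$,
\[
\|I_\e(k\ust)-N_\e\|_2\le C\int|\phi(w)|
\Big(\iint|k(s,z-\e w)-k(s,z)|^2\dd s\dd z\Big)^{1/2}\dd w\longrightarrow0 .
\]

The variable $N_\e$ is the terminal value of a continuous martingale with total
bracket $\beta^2\iint k^2Y_\e^2$. For each $s$, the field $Y_\e(s,\cdot)$ has the
law of $(\phi\star\sZ_\infty)(\cdot/\e)$. Apply Lemma~\ref{lem:erg} with
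$Y=(\phi\star\sZ_\infty)(0)^2$ at each $s$, and then dominated convergence in $s$.
By \eqref{eq:gamma}, the bracket converges in $L^1$ to the constant
$\gamma^2\iint k^2$. By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY},
$N_\e$ is a Brownian motion evaluated at this bracket. It therefore converges in
law to the centered Gaussian with variance $\gamma^2\iint k^2$. \qed

\section{Proof of the Edwards--Wilkinson limit for the KPZ equation}
\label{sec:KPZ}

We work under the assumptions of Theorem~\ref{th:KPZ}. Then $\bar u$ is bounded
away from $0$, and in the regular case
$u_\e(t,x)\ge(\inf u_0)Z_\e^{t/\e^2}(t,x)$. So Proposition~\ref{prop:mom}, with
Fatou's lemma in the stationary case, gives for every $q<\infty$
\begin{equation}\label{eq:neg}
\|1/u_\e(t,x)\|_q+\|1/Z^\ell_\e(t,x)\|_q\le C_q .
\end{equation}

\subsection{The conditional mean of the polymer density}

For $t_0<s<t$, define
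\[
\pi_\e(t,x;s,y)=\frac{G_\e(t,x;s,y)\,u_\e(s,y)}{u_\e(t,x)} .
\]
This is the density at time $s$ of the polymer that runs backwards from $(t,x)$.
The next lemma is the main step of the paper.

\begin{lemma}\label{lem:key}
We have $\|\pi_\e(t,x;s,y)\|_2\le C\rho_{t-s}(x-y)$. Moreover, for fixed
$(t,x,s,y)$,
\[
\IE[\pi_\e(t,x;s,y)\mid\cF_s]-\frac{\rho_{t-s}(x-y)}{\bar u(t,x)}\,u_\e(s,y)
\longrightarrow0\qquad\text{in $L^2(\IP)$ as }\e\to0 .
\]
\end{lemma}

\begin{proof}
Abbreviate $G=G_\e(t,x;s,y)$ and $Z^\ell=Z^\ell_\e(t,x)$, and define $q$ by
$\frac1p+\frac1q=\frac12$. Since $G$ and $u_\e(s,y)$ are independent, H\"older's
inequality and \eqref{eq:pos} give, for any random variable $b$,
\begin{equation}\label{eq:holder}
\|G\,u_\e(s,y)\,b\|_2\le\|G\|_p\,\|u_\e(s,y)\|_p\,\|b\|_q
\le C\rho_{t-s}(x-y)\,\|b\|_q .
\end{equation}
The choice $b=1/u_\e(t,x)$ proves the first assertion. Now choose
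\[
b=\frac1{u_\e(t,x)}-\frac1{\bar u(t,x)Z^\ell}.
\]
By \eqref{eq:fact} and \eqref{eq:neg}, this variable is bounded in $L^{2q}$ and
tends to $0$ in probability when $\e\to0$ and then $\ell\to\infty$. Hence
$\lim_\ell\limsup_\e\|b\|_q=0$. Conditional expectation is a contraction in
$L^2$, so \eqref{eq:holder} allows us to replace the denominator of $\pi_\e$ by
$\bar u(t,x)Z^\ell$, with $\ell$ fixed.

As soon as $\e^2\ell<t-s$, the ratio $G/Z^\ell$ is independent of $\cF_s$. Thus
\[
\IE\Big[\frac{G\,u_\e(s,y)}{\bar u(t,x)Z^\ell}\,\Big|\,\cF_s\Big]
=\frac{u_\e(s,y)}{\bar u(t,x)}\;\IE\Big[\frac G{Z^\ell}\Big],
\]
and it remains to show that $\IE[G/Z^\ell]\to\rho_{t-s}(x-y)$. By the Markov
property,
\[
G=\DE_0\big[\Phi^{t,x}_\ell\;G_\e(t-\e^2\ell,x+\e B_\ell;s,y)\big].
\]
For a fixed path $B$, the Green function on the right is independent of
$(\Phi^{t,x}_\ell,Z^\ell)$. Taking its mean, we find
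\[
\IE\Big[\frac G{Z^\ell}\Big]
=\IE\,\DE_0\Big[\frac{\Phi_\ell}{\sZ_\ell}\;
\rho_{t-s-\e^2\ell}(x+\e B_\ell-y)\Big].
\]
The weight $\Phi_\ell/\sZ_\ell$ is a probability density that does not depend on
$\e$. By bounded convergence, the right side tends to $\rho_{t-s}(x-y)$.
\end{proof}

\subsection{The Clark--Ocone representation}

Let $D$ denote the Malliavin derivative with respect to $\xi$. The Clark--Ocone
formula (see \cite[Proposition 1.3.14]{Nualart}, and \cite{CKNP} for space-time
noise) states that every $X$ in the Sobolev space $\mathbb D^{1,2}$ satisfies
\[
X-\IE X=\iint\IE[D_{s,z}X\mid\cF_s]\;\xi(\mathrm ds,\mathrm dz).
\]
Conditional expectations are taken in their predictable versions.

\begin{lemma}\label{lem:CO}
For $t>t_0$ and a test function $f$,
\[
\e^{1-\frac d2}\int f(x)\big(h_\e(t,x)-\IE h_\e(t,x)\big)\dd x=I_\e(H_\e),
\]
where $H_\e(s,y)=\mathbf 1_{\{t_0<s<t\}}\int f(x)\,
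\IE[\pi_\e(t,x;s,y)\mid\cF_s]\dd x$.
\end{lemma}

\begin{proof}
Consider first the regular case. For a fixed path $B$, the weight in
\eqref{eq:FK} is the normalized exponential of the Wiener integral of
\[
(s,z)\mapsto\beta\e^{\frac{d-2}2}\,\mathbf 1_{\{0<s<t\}}\,
\phi_\e\big(z-x-\e B_{(t-s)/\e^2}\big).
\]
The $L^2$ norm $c_{\e,t}$ of this function does not depend on $B$. Hence
$u_\e(t,x)\in\mathbb D^{1,2}$, and $Du_\e(t,x)$ has $L^2(\mathrm ds\,\mathrm dz)$
norm at most $c_{\e,t}\,u_\e(t,x)$. The Markov property at time $(t-s)/\e^2$ gives,
for $0<s<t$,
\[
D_{s,z}u_\e(t,x)=\beta\e^{\frac{d-2}2}\int\phi_\e(z-y)\,
G_\e(t,x;s,y)\,u_\e(s,y)\dd y .
\]
Apply the chain rule to $\log(u_\e+\delta)$ and let $\delta\downarrow0$. By
\eqref{eq:pos}, \eqref{eq:neg} and the bound on $Du_\e$, we get
$h_\e(t,x)\in\mathbb D^{1,2}$, with a norm bounded in $x$, and
\[
D_{s,z}h_\e(t,x)=\beta\e^{\frac{d-2}2}\,\mathbf 1_{\{0<s<t\}}
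\int\phi_\e(z-y)\,\pi_\e(t,x;s,y)\dd y .
\]
The claim is now the Clark--Ocone formula for $X=\int f(x)h_\e(t,x)\dd x$.

In the stationary case, write the identity for the solution $u^M_\e$ of
\eqref{eq:uM}, and let $M\to\infty$ at fixed $\e$. We have $u^M_\e\to\ust$ in
$L^p$ and, by \eqref{eq:neg}, $1/u^M_\e\to1/\ust$ in every $L^q$. So
$\log u_\e^M(t,x)$ converges in $L^2$, uniformly in $x$ by translation
invariance. By H\"older's inequality as in \eqref{eq:holder}, the corresponding
densities converge to $\pi_\e$ in $L^2$, with norms at most $C\rho_{t-s}(x-y)$.
Since $|f|^t$ is square integrable, \eqref{eq:iso} and dominated convergence give
the claim.
\end{proof}

\subsection{Proof of Theorem \ref{th:KPZ}}

Subtract from Lemma~\ref{lem:CO} the identity \eqref{eq:mild} for the test
function $f/\bar u(t,\cdot)$. The left side of \eqref{eq:close} then equals
$I_\e(J_\e)$, where
\[
J_\e(s,y)=\mathbf 1_{\{t_0<s<t\}}\int f(x)\Big(\IE[\pi_\e(t,x;s,y)\mid\cF_s]
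-\frac{\rho_{t-s}(x-y)}{\bar u(t,x)}\,u_\e(s,y)\Big)\dd x .
\]
By Lemma~\ref{lem:key} and \eqref{eq:pos}, the term in parentheses has $L^2$ norm
at most $C\rho_{t-s}(x-y)$, and this norm tends to $0$. Minkowski's inequality
and dominated convergence in $x$ give
\[
\|J_\e(s,y)\|_2\le C\,|f|^t(s,y)\qquad\text{and}\qquad
\|J_\e(s,y)\|_2\to0\quad\text{for every }(s,y).
\]
As $|f|^t$ is square integrable, \eqref{eq:iso} and dominated convergence in
$(s,y)$ yield $\|I_\e(J_\e)\|_2\to0$. This is \eqref{eq:close}. The convergence
\eqref{eq:KPZlim} follows from Theorem~\ref{th:SHE}, applied to the test
functions $f/\bar u(t,\cdot)$. \qed

\appendix
\section{Moment bounds}\label{app}

We prove Proposition~\ref{prop:mom}. Let $W$ be the difference of two independent
Brownian motions, with expectation $\mathbf E_x$ when $W_0=x$, and put
$R_T=\beta^2\int_0^TV(W_s)\dd s$. Then
$\IE[\sZ_T(x)\sZ_T(0)]=\mathbf E_x[e^{R_T}]$. By Jensen's inequality, boundedness
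of $\mathbf E_0[e^{R_T}]$ passes from one value of $\beta$ to all smaller ones.
Choose $a\in(0,1)$ with $\beta\sqrt{1+a}<\beta_{L^2}$. The Cauchy--Schwarz
inequality at inverse temperature $\beta\sqrt{1+a}$ gives
\begin{equation}\label{eq:K}
K:=\sup_{T,x}\mathbf E_x\big[e^{(1+a)R_T}\big]<\infty .
\end{equation}

\subsection{Positive moments}

Let
\[
Q_T(x,z)=\rho_{2T}(x-z)\,\mathbf E_x[e^{R_T}\mid W_T=z],\qquad
m_T=\frac{\sup_{x,z}Q_T(x,z)}{\rho_{2T}(0)} .
\]
The $Q_T$ are symmetric kernels that form a semigroup, and
$m_T\le e^{\beta^2T\sup|V|}$. The difference of two independent bridges with the
same endpoints is a bridge from $0$ to $0$. Hence
$\|\DE_0^{T,y}[\Phi_T]\|_2^2=Q_T(0,0)/\rho_{2T}(0)\le m_T$ for every $y$.

Jensen's inequality for the bridge and \eqref{eq:K} give
$\int Q_T(x,z)^{1+a}\dd z\le K\rho_{2T}(0)^a$. By the semigroup property and
Cauchy--Schwarz,
\[
\sup Q_{2T}\le\sup_x\int Q_T(x,z)^2\dd z
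\le(\sup Q_T)^{1-a}\,K\rho_{2T}(0)^a .
\]
This says that $m_{2T}\le2^{d/2}K\,m_T^{1-a}$. Taking the supremum over a bounded
interval $(0,S]$, on which $m$ is bounded, we get $m_T\le(2^{d/2}K)^{1/a}$ for all
$T$. This is the required bound with exponent $2$, for every
$\beta<\beta_{L^2}$.

To improve the exponent, take $\beta<\beta'<\beta_{L^2}$ and
$\theta=\beta/\beta'$. The Ornstein--Uhlenbeck operator that multiplies the
$n$-th Wiener chaos by $\theta^n$ maps the weight $\Phi'_T$ at inverse temperature
$\beta'$ to $\Phi_T$. By Nelson's hypercontractivity theorem \cite{Nelson}, it is
a contraction from $L^2$ to $L^p$ with $p=1+\theta^{-2}>2$. Therefore
$\|\DE_0^{T,y}[\Phi_T]\|_p\le\|\DE_0^{T,y}[\Phi'_T]\|_2\le C$.

\subsection{Negative moments}

Let $\omega\in\R^n$ be the vector of the first $n$ coordinates of $\xi$ in an
orthonormal basis of $L^2(\R\times\R^d)$. Let $\eta\in\R^n$ be the corresponding
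coordinates of the function
$(s,y)\mapsto\beta\mathbf 1_{[0,T]}(s)\phi(y-B_s)$. Then
\[
F(\omega):=\IE[\sZ_T\mid\omega]=\DE_0\big[e^{\eta\cdot\omega-|\eta|^2/2}\big]
\]
is smooth and log-convex, with $\IE F=1$ and $\IE F^2\le K$. If $\eta'$ is an
independent copy of $\eta$, then
\[
\IE|\nabla F|^2=\DE_0^{\otimes2}\big[\eta\cdot\eta'\,e^{\eta\cdot\eta'}\big]
\le a^{-1}\,\DE_0^{\otimes2}\big[e^{(1+a)\eta\cdot\eta'}\big]\le K/a .
\]
The last step holds because the last expectation is the second moment of $F$ at
inverse temperature $\beta\sqrt{1+a}$.

Put $L^2=8K^2/a$ and $A=\{F\ge\frac12,\ |\nabla F|\le L\}$. The Paley--Zygmund and
Chebyshev inequalities give $\IP(A)\ge\frac1{4K}-\frac1{8K}=\frac1{8K}$. The
convex function $\log F$ lies above its tangent planes at the points of $A$, so
\[
\log F(\omega)\ge-\log2-2L\,\mathrm{dist}(\omega,A).
\]
Gaussian concentration, in the form
$\IE\,e^{\mathrm{dist}(\omega,A)^2/4}\le1/\IP(A)$ (see \cite{Maurey}), and the
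inequality $2qLr\le r^2/4+4q^2L^2$ now yield
\[
\IE F^{-q}\le2^q\,e^{4q^2L^2}\cdot8K .
\]
This bound does not depend on $n$ or $T$. As $n\to\infty$, $F\to\sZ_T$ almost
surely, and Fatou's lemma completes the proof. \qed

\end{document}
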